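\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{float}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\runin}[1]{\vspace{0.1in}\noindent{\bf #1}}

\title{On the Power of Greedy Dynamic Pricing in Multi-Demand Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic prices that lead sequentially arriving buyers to an optimal allocation, however they break ties. Berger, Eden and Feldman [WINE'20] showed that such prices exist, and can be found efficiently, for up to three multi-demand buyers. They asked whether the same holds for more buyers.

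On the positive side, we give a short proof of their theorem that works for any number of buyers and needs no assumption on supply and demand. We take any optimal dual solution of the welfare problem and break its ties by listing the items greedily. A single lemma on bipartite matchings shows that the list can always be continued.

On the negative side, we give a one-page proof of their maximal domain theorem for dynamic pricing, which also yields the theorem of Gul and Stacchetti [JET'99] for Walrasian equilibrium.
\end{abstract}

\section{Introduction}

We study a seller who offers $m$ indivisible items to $n$ buyers with known valuations and wishes to maximize social welfare. The buyers come one at a time, in an unknown order, and each leaves with some utility-maximizing bundle of the unsold items. Walrasian prices do not suffice for this task, since an indifferent buyer may make the wrong choice \cite{CEFF,Hsu}. Cohen-Addad {\it et al.}~\cite{CEFF} therefore allowed the seller to revise the prices between arrivals, and proved that such \emph{dynamic pricing} achieves optimal welfare for unit-demand buyers.

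Berger, Eden and Feldman~\cite{BEF} considered \emph{multi-demand} buyers, where buyer $i$ values a bundle by the sum of its $k_i$ best items. Their main positive result is a polynomial-time optimal dynamic pricing for up to three such buyers. Their proof, like the later ones \cite{BBS,PX}, depends on the number of buyers or the caps $k_i$ being small. This leaves the following question.
\begin{quote}
\textit{Is there a simple reason why multi-demand markets can be priced optimally, one that does not depend on their size?}
\end{quote}

\subsection{Our Results and Techniques}

We answer this question affirmatively. The case $n\le 3$ of the next theorem is Theorem~1.2 of \cite{BEF}, and the general case settles their first open problem.

\begin{theorem}\label{thm:main}
Every market of multi-demand buyers admits an optimal dynamic pricing, which can be computed with value queries in time polynomial in $n$ and $m$.
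\end{theorem}

We also give a short proof of the negative result of \cite{BEF}.

\begin{theorem}[\cite{BEF,GS}]\label{thm:domain}
Every valuation $v_1$ that is not gross-substitutes can be joined by unit-demand valuations to form a market with neither a Walrasian equilibrium nor an optimal dynamic pricing.
\end{theorem}

\subsubsection{Techniques: Positive Results.}

We begin with the approach of B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS}, whose three-buyer proof is the simplest one we know. An optimal dual solution defines a graph of tight buyer--item pairs. If the dual prices are perturbed according to an ordering of the items, then buyer $i$ takes her first $k_i$ neighbors in this graph. The difficulty is to find one ordering for which every buyer's choice can be completed to an optimal allocation. In \cite{BBS} this is done for three buyers by choosing a special dual solution, grouping the items by the buyers who may receive them, and labeling the items of each group. That proof also assumes that every optimal allocation gives each buyer exactly $k_i$ items.

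Our observation is that the ordering need not be planned. We list the items one by one, each time appending any item that keeps every buyer's partial choice completable. Lemma~\ref{lem:extension} shows that such an item always exists. Its proof takes a maximal set of buyers with a certain closure property and applies one alternating-path argument. The same lemma handles buyers who receive fewer than $k_i$ items, a case that takes up an appendix of \cite{BEF}. We need no special dual solution, no classification of the items and no characterization of the optimal allocations. The only outside result used is duality for the assignment problem.

To illustrate, take the running example of \cite{BEF}. Buyer 1 wants two of $a,b,c,d$, buyer 2 wants two of $c,d,e$, and buyer 3 wants one of $a,b,e$. Each wanted item is worth $1$. We may list $c$ first. We may not continue with $d$, since buyer 1 would then take $\{c,d\}$ and leave too little for buyer 2. We may continue with $a$, and after that $d$ is harmless. Small prices that increase along $c,a,d,b,e$ make the buyers demand $\{c,a\}$, $\{c,d\}$ and $\{a\}$, respectively. Each of these bundles is part of an optimal allocation.

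\subsubsection{Techniques: Negative Results.}

We use a pared-down version of the market of \cite{GS,BEF}, with values read directly from a violated inequality in the characterization of gross substitutes in \cite{RGP}. A half-integral allocation then beats all integral ones, which rules out a Walrasian equilibrium as in \cite{BM}. Following \cite{BEF}, we perturb the values and use the observation of \cite{CEFF} that dynamic prices are Walrasian when the optimum is unique. The gap survives every small perturbation, so no explicit one has to be analyzed.

\runin{Open problems.}
To our knowledge it remains open whether all gross-substitutes markets admit an optimal dynamic pricing. A natural next step is to look for an analogue of Lemma~\ref{lem:extension} for matroid rank valuations.

\subsection{Related Work}

Besides treating three buyers, \cite{BBS} solves markets in which all caps equal two, under the same assumption on the optimal allocations. Pashkovich and Xie~\cite{PX} independently separated the prices into a rough part and a tie-breaking part. Working with $m=\sum_i k_i$, they solved markets with four buyers, with caps at most three, or with at most two optimal allocations. Kalichman~\cite{Kal} discusses the obstacles that arise when items are scarce. B\'erczi, Kakimura and Kobayashi~\cite{BKK} study two buyers with matroid rank valuations.

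The Walrasian part of Theorem~\ref{thm:domain} was stated by Gul and Stacchetti~\cite{GS}. Yang~\cite{Yang} found a gap in their argument and proved a variant, and \cite{BEF} proved the original statement.

\section{Preliminaries}

Let $M$ be a set of $m\ge1$ items and $[n]$ a set of buyers. Each valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ is monotone with $v_i(\emptyset)=0$. We write $v_i(x)$ for $v_i(\{x\})$ and $S+x$ for $S\cup\{x\}$. An \emph{allocation} gives the buyers disjoint bundles, and its \emph{welfare} is the sum of their values. It is \emph{optimal} if its welfare attains the maximum, denoted $\OPT$.

Given prices $\mathbf p\in\mathbb{R}^M_{\ge0}$, let $u_i(S,\mathbf p)=v_i(S)-\sum_{x\in S}p_x$. Buyer $i$ \emph{demands} the bundles that maximize this utility. A \emph{Walrasian equilibrium} consists of prices and an allocation such that every buyer demands her bundle and every unallocated item has price $0$.

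\runin{Dynamic Pricing.}
We use the definition of \cite{BEF}.

\begin{definition}
A price vector is an \emph{optimal dynamic pricing} if, whenever a buyer demands a bundle, some optimal allocation gives her exactly that bundle.
\end{definition}

By induction on the number of buyers, a seller who posts such prices for the remaining market before each arrival obtains welfare $\OPT$.

\runin{Valuation Classes.}
A valuation $v_i$ is \emph{multi-demand} with public cap $k_i$ if $v_i(S)$ is the maximum of $\sum_{x\in T}v_i(x)$ over $T\subseteq S$ with $|T|\le k_i$. We may assume $1\le k_i\le m$, and we write $k(Z)=\sum_{i\in Z}k_i$. The case $k_i=1$ is \emph{unit-demand}. A valuation is \emph{gross-substitutes} if, after some prices rise, some demanded bundle retains all the items of a given previously demanded bundle whose prices did not change.

\runin{Duality.}
The following is the duality theorem for the assignment problem, applied to $k_i$ copies of each $i$. All copies of $i$ get the same potential, namely $\max_x(w_{ix}-q_x)$.

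\begin{theorem}[\cite{Eg,Kuhn}]\label{thm:dual}
Let $V,X$ be finite sets, let $(k_i)_{i\in V}$ be positive integers with $k(V)=|X|$, and let $w\in\mathbb{R}^{V\times X}$. One can compute in polynomial time vectors $\pi\in\mathbb{R}^V$, $q\in\mathbb{R}^X$ and a partition $(O_i)_{i\in V}$ of $X$ with $|O_i|=k_i$, such that $w_{ix}\le\pi_i+q_x$ for all $i$ and $x$, with equality whenever $x\in O_i$.
\end{theorem}

\section{Dynamic Pricing for Multi-Demand Buyers}

In this section we prove Theorem~\ref{thm:main}. We first set up the tight graph and prove the lemma that drives the greedy procedure. We then present the pricing scheme.

\subsection{Tools}

\runin{The Tight Graph.}
We add a set $I$ of $k([n])$ \emph{imaginary} items, worth $0$ to everyone, in the spirit of \cite{BEF}. We also add the seller as agent $0$, with cap $k_0=m$ and value $0$ for every item. Put $X=M\cup I$ and $V=\{0\}\cup[n]$, so that $|X|=k(V)$.

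Apply Theorem~\ref{thm:dual} with $w_{ix}=v_i(x)$. By shifting $\pi$ and $q$ by opposite constants, we may assume that $\min_{i\in V}\pi_i=0$. The \emph{tight graph} joins $i\in V$ to $x\in X$ when $v_i(x)=\pi_i+q_x$. We write $N(Z)$ for the set of items adjacent to some agent in $Z$. A \emph{tight allocation} is a partition $\mathbf O=(O_i)_{i\in V}$ of $X$ in which each agent $i$ owns exactly $k_i$ of her neighbors. One exists by Theorem~\ref{thm:dual}.

\begin{lemma}\label{lem:tight} $ $
\begin{enumerate}
\item If $\mathbf O$ is a tight allocation, then $(O_1\cap M,\dots,O_n\cap M)$ is optimal.
\item Every item has $q_x\ge0$, and imaginary items have $q_x=0$.
\item An imaginary item is adjacent exactly to the agents with $\pi_i=0$. These agents are adjacent to every item with $q_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the partitions of $X$ with $|O_i|=k_i$ for all $i$. Each induces an allocation of $M$ with welfare
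$\sum_i\sum_{x\in O_i}v_i(x)\le\sum_ik_i\pi_i+\sum_xq_x$,
and equality holds for the tight ones. Some such partition induces an optimal allocation: trim each bundle of an optimal allocation to its at most $k_i$ best items, fill it up with imaginary items, and give the rest to the seller. This proves part~1.

Every item has a neighbor, so $q_x=\max_i(v_i(x)-\pi_i)\ge\max_i(-\pi_i)=0$, with equality if $x$ is imaginary. This gives part~2 and the first sentence of part~3. Finally, $\pi_i=q_x=0$ implies $0\le v_i(x)\le\pi_i+q_x=0$, so $i$ is adjacent to $x$.
\end{proof}

\runin{Extendable Sets.}
A set $F$ is \emph{extendable} for agent $i$ if $F\subseteq O_i$ for some tight allocation $\mathbf O$. Subsets of extendable sets are extendable. The next lemma is the heart of the proof.\footnote{The case in which all $F_i$ are empty is a familiar consequence of the Dulmage--Mendelsohn decomposition \cite{DM}.} Its sets $F_i$ may overlap and may come from different tight allocations.

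\begin{lemma}\label{lem:extension}
Let $\emptyset\ne U\subseteq V$. For each $i\in U$, let $F_i$ be extendable for $i$, with $|F_i|<k_i$. Then some item $x\in N(U)\setminus\bigcup_{i\in U}F_i$ has the property that $F_j+x$ is extendable for every $j\in U$ adjacent to $x$.
\end{lemma}

\begin{proof}
For $Z\subseteq V$ put $T_Z=\bigcup_{i\in U\setminus Z}F_i$. Call $Z$ \emph{closed} if $U\not\subseteq Z$ and the items of $N(Z)\setminus T_Z$ can be handed out to the agents of $Z$, each item to a neighbor and at most $k_i$ items to agent $i$. The empty set is closed. Let $Z$ be a maximal closed set. Since $U\setminus Z\neq\emptyset$,
\[
|N(Z)\cup T_Z|\;\le\; k(Z)+\sum_{i\in U\setminus Z}|F_i|\;<\;k(Z\cup U)\;\le\;|N(Z\cup U)|,
\]
where the last inequality holds because a tight allocation exists. Hence some $x\in N(U)$ lies outside $N(Z)\cup T_Z$. It belongs to no $F_i$, since $F_i\subseteq N(Z)$ for $i\in U\cap Z$.

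Let $j\in U$ be adjacent to $x$, so that $j\notin Z$. Fix a tight allocation $\mathbf O$ with $F_j\subseteq O_j$. Draw an arc $i\to i'$ whenever $i$ is adjacent to an item of $O_{i'}\setminus F_j$. Let $R$ consist of the owner of $x$ and all agents reachable from her.

Suppose that $j\in R$, and take a simple path from the owner of $x$ to $j$. For each arc $i\to i'$ of the path, move the item that defines it from $i'$ to $i$. Then give $x$ to $j$. The result is a tight allocation in which $j$ owns $F_j+x$, as required.

Suppose now that $j\notin R$. We show that $Z\cup R$ is closed. This contradicts maximality, because the owner of $x$ is in $R$ and, as $x\notin N(Z)$, is not in $Z$. We have $j\in U\setminus(Z\cup R)$, so it remains to hand out each item $y\in N(Z\cup R)\setminus T_{Z\cup R}$.
\begin{itemize}
\item If $y\in N(R)$, give $y$ to its owner in $\mathbf O$. We have $y\notin F_j$, since $F_j\subseteq T_{Z\cup R}$, so this owner is in $R$.
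\item If $y\notin N(R)$, then $y\in N(Z)\setminus T_Z$, since $T_Z\subseteq T_{Z\cup R}\cup N(R)$. Hand out $y$ as was done for $Z$. Its recipient is adjacent to $y$, and so is not in $R$.
\end{itemize}
Each rule respects the caps, and no agent receives items under both. Thus $Z\cup R$ is closed.
\end{proof}

\runin{Good Lists.}
Let $L$ be a list of distinct items of $X$. For a buyer $i\in[n]$, let $F_i(L)$ consist of her first $k_i$ neighbors on $L$, or of all her neighbors on $L$ if there are fewer. Call $L$ \emph{good} if $F_i(L)$ is extendable for every buyer $i$. The empty list is good.

Let $U(L)=\{i\in[n]:|F_i(L)|<k_i\}$. Appending an item $x$ adds it to $F_i(L)$ for the buyers $i\in U(L)$ adjacent to $x$, and changes no other set. Also, an item of $N(U(L))$ that lies in no $F_i(L)$ with $i\in U(L)$ is not on $L$.

\begin{corollary}\label{cor:greedy}
If a good list omits some item, then an item can be appended so that the list stays good.
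\end{corollary}

\begin{proof}
If $U(L)=\emptyset$, any omitted item will do. Otherwise apply Lemma~\ref{lem:extension} to the sets $F_i(L)$ with $i\in U(L)$.
\end{proof}

\subsection{Solution for Any Number of Multi-Demand Buyers}

The scheme perturbs $q$ along a good list. Imaginary items must stay free and real prices must stay positive. We therefore list the imaginary items in one block, and allow only items with $q_x>0$ to precede it.

\vspace{5pt}
\begin{algorithm}[H]
\caption{Greedy Dynamic Pricing.}\label{alg}
\KwIn{Multi-demand valuations $v_1,\dots,v_n$.}
\KwOut{Prices $\mathbf p=(p_x)_{x\in M}$.}
Compute $\pi$, $q$ and the tight graph. Let $L$ be the empty list.\\
While an item with $q_x>0$ can be appended so that $L$ stays good, append it.\label{step:before}\\
Append all the imaginary items.\label{step:block}\\
While an item can be appended so that $L$ stays good, append it.\label{step:after}\\
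Set $r_x=0$ for $x\in I$. For $x\in M$, let $r_x$ be the position of $x$ on $L$ minus the position of the first imaginary item.\\
Let $\gamma$ be the least positive number among $1$, the values $q_x$, and the slacks $\pi_i+q_x-v_i(x)$. Set $p_x=q_x+\frac{\gamma}{2|X|}\,r_x$ for all $x\in X$.\\
\Return $(p_x)_{x\in M}$
\end{algorithm}
\vspace{5pt}

\begin{lemma}\label{lem:block}
After step~\ref{step:block} the list is good.
\end{lemma}

\begin{proof}
Let $L$ be the list after step~\ref{step:before}. By Lemma~\ref{lem:tight}, step~\ref{step:block} affects only the buyers $j\in U(L)$ with $\pi_j=0$. Fix such a buyer, and let $F$ be a largest set that is extendable for $j$ and consists of $F_j(L)$ and imaginary items. The imaginary items are interchangeable, so it suffices to show that $|F|=k_j$.

Suppose that $|F|<k_j$. Apply Lemma~\ref{lem:extension} to the sets $F_i(L)$ with $i\in U(L)$, using $F$ in place of $F_j(L)$. The resulting item $x$ can be appended to $L$ so that it stays good. Since step~\ref{step:before} has ended, $q_x=0$. Thus $x$ is adjacent to every agent with $\pi_i=0$, including $j$, and so $F+x\subseteq O_j$ for some tight allocation $\mathbf O$.

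As $|I|\ge k_j$, there is an imaginary item $d\notin F$. Its owner $i$ has $\pi_i=0$ and is therefore adjacent to $x$. If $i\ne j$, we swap $x$ and $d$, which keeps the allocation tight. In either case $F+d$ is extendable for $j$, contradicting the choice of $F$.
\end{proof}

By Lemma~\ref{lem:block} and Corollary~\ref{cor:greedy}, step~\ref{step:after} ends with a good list $L$ of all of $X$. Every buyer $i$ has at least $k_i$ neighbors, so $|F_i(L)|=k_i$.

\begin{lemma}\label{lem:demand}
The output prices are positive, and the only bundle that buyer $i$ demands is $F_i(L)\cap M$.
\end{lemma}

\begin{proof}
We have $|p_x-q_x|<\gamma/2$ for all $x$, and $p_x=0$ for $x\in I$. An item of $M$ has either $r_x>0$ and $q_x\ge0$, or $r_x<0$ and $q_x\ge\gamma$. So its price is positive, and buyer $i$ demands no bundle with more than $k_i$ items. The bundles with at most $k_i$ items are exactly the sets $S\cap M$ with $S\subseteq X$ and $|S|=k_i$. For such a set,
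\[
u_i(S\cap M,\mathbf p)=\sum_{x\in S}\bigl(v_i(x)-p_x\bigr).
\]
If $x$ is adjacent to $i$, its term is $\pi_i-\frac{\gamma}{2|X|}r_x>\pi_i-\gamma/2$. Otherwise its slack is at least $\gamma$, and its term is less than $\pi_i-\gamma/2$. Hence the largest terms belong to the neighbors of $i$. They decrease along $L$, with ties only among imaginary items. Every maximizer $S$ therefore satisfies $S\cap M=F_i(L)\cap M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F_i(L)$ is extendable and has $k_i$ items, it is the bundle of $i$ in some tight allocation. By Lemmas~\ref{lem:tight} and~\ref{lem:demand}, the bundle that $i$ demands is her bundle in an optimal allocation.

The algorithm makes $nm$ value queries, solves one assignment problem on $|X|\le(n+1)m$ items, and tests $O(n|X|^2)$ sets for extendability. To test a set $F$ of neighbors of $i$, delete $F$, lower $k_i$ by $|F|$, and ask whether a tight allocation remains. This is a bipartite matching problem, so the running time is polynomial in $n$ and $m$.
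\end{proof}

\section{Maximal Domain Theorems for Walrasian Equilibrium and Dynamic Pricing}

In this section we prove Theorem~\ref{thm:domain}. We use the characterization from which \cite{BEF} also starts, with its two conditions (for $A=\emptyset$ and $|A|=1$) written as one.

\begin{theorem}[\cite{RGP}]\label{thm:rgp}
If $v$ is not gross-substitutes, then there are disjoint sets $S$, $A$ and $\{y,z\}$, with $|A|\le1$ and $y\ne z$, such that $w(T):=v(S\cup T)$ satisfies
\begin{equation}\label{eq:violation}
w(A)+w(\{y,z\})>\max\{\,w(y)+w(A+z),\;w(z)+w(A+y)\,\}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Apply Theorem~\ref{thm:rgp} to $v_1$. Let $C=M\setminus(S\cup A\cup\{y,z\})$ and $\lambda=v_1(M)+1$. Set
\begin{align*}
h_t&=\lambda+\tfrac12\bigl(w(t)+w(A+t)\bigr)\qquad\text{for }t\in\{y,z\},\\
\alpha&=\tfrac12\bigl(w(A+y)-w(y)+w(A+z)-w(z)\bigr).
\end{align*}
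Then $\alpha\ge0$, and $\alpha=0$ if $A=\emptyset$. We add the following unit-demand buyers, all of whose unspecified values are $0$. Buyer 2 values $y$ at $h_y$ and $z$ at $h_z$. Buyer 3 values the item of $A$, if there is one, at $\alpha$. Each item of $C$ has a buyer of its own who values it at $\lambda$. Finally, we add $m$ buyers who value nothing. Define
\[
W=\lambda|C|+\tfrac12\bigl(h_y+h_z+\alpha+w(A)+w(\{y,z\})\bigr).
\]

We first show that $\OPT<W$. Since $\lambda>v_1(M)$, an optimal allocation gives each item of $C$ to its own buyer and gives $y$ or $z$ to buyer 2. Depending on which of the two she uses and on whether buyer 3 receives $A$, the welfare exceeds $\lambda|C|$ by at most one of the four numbers
\[
h_y+w(A+z)=h_z+\alpha+w(y),\qquad h_z+w(A+y)=h_y+\alpha+w(z).
\]
Both equalities follow from the definitions. Averaging the two sides of each and applying \eqref{eq:violation} shows that all four numbers are smaller than $W-\lambda|C|$.

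Next, every price vector satisfies
\begin{equation}\label{eq:lower}
\sum_i\max_{T\subseteq M}u_i(T,\mathbf p)+\sum_{x\in M}p_x\;\ge\;W.
\end{equation}
To see this, bound each maximum from below by the average over two bundles. Use $S\cup A$ and $S\cup\{y,z\}$ for buyer 1, $\{y\}$ and $\{z\}$ for buyer 2, and $A$ and $\emptyset$ for buyer 3. Use $\{c\}$ twice for the buyer of $c\in C$, and $\emptyset$ twice for everyone else. Every item occurs exactly twice, so the prices cancel and $W$ remains.

Now raise every item value of every unit-demand buyer by a positive amount smaller than $(W-\OPT)/m$. The optimal welfare stays below $W$, and \eqref{eq:lower} still holds. At a Walrasian equilibrium the left side of \eqref{eq:lower} would equal the welfare of the allocation. Hence the new market has no Walrasian equilibrium.

In the new market some unit-demand buyer is always empty-handed, and she has a positive value for every item. So an optimal allocation leaves no item unallocated and gives each unit-demand buyer at most one item. Such an allocation is determined by its set of pairs (unit-demand buyer, item). Two different ones therefore have equal welfare only if the vector of increments lies on a certain hyperplane. We choose the increments off these finitely many hyperplanes, which makes the optimal allocation unique. Under an optimal dynamic pricing, every buyer would demand her bundle in this allocation, and we would have a Walrasian equilibrium. Hence no such pricing exists.
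\end{proof}

\end{document}
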